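# How are tori knotted, and how do autodiffeomorphisms act on them?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify smooth embeddings $S^p\times S^q\to S^m$ up to isotopy for $1\le p<q$ in every codimension $m-p-q\ge3$. We also describe how autodiffeomorphisms of $S^p\times S^q$ act on them, which is a problem of E. Rees.

**Theorem.** *Let $V$ be the Stiefel manifold $V_{m-p-1,q}$. The set of isotopy classes is $\bigsqcup_{\omega\in\pi_p(V)}G_\omega/\pi_{p+1}(V)$. Here $G_\omega$ is a finitely generated abelian group, described by a Haefliger-type exact sequence built from a two-cell complex. Autodiffeomorphisms act by explicit maps, which are affine for $p\le q-2$.*

The group $G_0$ is a direct sum of groups of framed knots, links and knots. For $m\ge2p+q+3$ this proves a conjecture of A. Skopenkov.

## 1. Introduction and main results

### 1.1. Classification of knotted tori

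Manifolds, embeddings and isotopies are smooth, and corners are smoothed without mention. Let $E^m(N)$ be the set of isotopy classes of embeddings $N\to S^m$. Finding this set is the Knotting Problem; see the survey [Sk08]. In codimension at least 3, Haefliger reduced it to homotopy theory for spheres and their disjoint unions [Ha66, Ha66'].

The next case is that of *knotted tori*, $N=T^{p,q}:=S^p\times S^q$. In 2002 Rees asked how autodiffeomorphisms act on $E^m(T^{p,q})$ by precomposition. The orbits of this action are the isotopy classes of submanifolds. The following was known for $p\le q$.

- Knotted tori are classified for $2m\ge3p+3q+4$, and modulo knots for $2m\ge2p+3q+4$ [Sk02].
- For $m\ge2p+q+3$ they form a group. Using an exact sequence of M. Skopenkov [Sk11], A. Skopenkov found this group up to an extension problem and conjectured the exact answer [Sk15, Theorem 1.2 and Conjecture 1.3].
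- For $m\le2p+q+2$ there are classifications in special dimensions [Sk08, CS11, CS16], and rational invariants with finite indeterminacy [FTW20].
- On the Rees problem, [Sk14] gives conditions for an embedding to be fixed, and an example where it is not. For $m\ge2p+q+3$ it also shows that certain autodiffeomorphisms act by translations or by group automorphisms.

Throughout the paper
$$1\le p\le q,\qquad q\ge2,\qquad m\ge p+q+3,\qquad m\ge 2p+4 .$$
For $1\le p<q$ this says only that the codimension is at least 3. Put
$$n:=p+q,\qquad k:=m-n,\qquad l:=m-p-1.$$
Write $\mathbb R^m=\mathbb R^{p+1}\times\mathbb R^l$ and $\mathbb R^l=\mathbb R^{k-1}\times\mathbb R^q$. Fix $x_0\in S^p$.

**Definition 1.** Let $V=V_{l,q}$ be the space of linear isometric embeddings $\mathbb R^q\to\mathbb R^l$. For $\omega:S^p\to V$ define
$$e_\omega:S^p\times\mathbb R^q\to\mathbb R^m\quad\text{by}\quad e_\omega(x,y):=(x,\omega(x)y).$$
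A *long torus of type $\omega$* is an embedding equal to $e_\omega$ outside a compact set. Let $G_\omega$ be the set of these up to compactly supported isotopy.

*Closure.* Identify the open upper hemispheres of $S^m$ and $S^q$ with $\mathbb R^m$ and $\mathbb R^q$ by
$$(x,z,t)\mapsto\bigl(x/\sqrt{1-|x|^2},\,z/t\bigr)\quad\text{and}\quad(y,t)\mapsto y/t.$$
Then $e_\omega$ is a restriction of the embedding $i_\omega:T^{p,q}\to S^m$ given by $i_\omega(x,y,t):=(x,\omega(x)y,t)/\sqrt2$. The *closure* $\widehat f$ of a long torus $f$ is its extension by $i_\omega$.

*Sum.* The space $V_{l,2}$ is $(l-3)$-connected and $l-3\ge p$. So each class in $\pi_p(V)$ has a representative that is standard on the last two basis vectors. Fix one, constant for the zero class, and denote it by the same letter as the class. Then $e_\omega$ commutes with translations in the last two coordinates. The *sum* of two long tori is their juxtaposition along the last coordinate.

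*The action of $\pi_{p+1}(V)$.* For $\gamma:\mathbb R^{p+1}\to SO_l$ put $H_\gamma(x,z):=(x,\gamma(x)z)$. If $f$ has type $\omega$, then $H_\gamma f$ has type $\gamma\omega$. Represent an element of $\pi_{p+1}(V)=\pi_1(\Omega^pV,\omega)$ by a loop $\omega_t$. By the covering homotopy property $\omega_t=\gamma_t\omega$ with $\gamma_0=1$. The element acts on $G_\omega$ by $f\mapsto H_{\gamma_1}f$.

**Theorem 2.** *(a) Each $G_\omega$ is an abelian group, on which $\pi_{p+1}(V)$ acts by automorphisms.*

*(b) Closure gives a bijection*
$$\bigsqcup_{\omega\in\pi_p(V)}G_\omega/\pi_{p+1}(V)\ \longrightarrow\ E^m(T^{p,q}).$$

**Definition 3.** Let $\eta=\eta_\omega$ be the rank $k-1$ bundle over $S^p$ with fibres $\eta_x:=(\omega(x)\mathbb R^q)^\perp\subset\mathbb R^l$. Denote by

- $S_x$ the unit sphere of $\eta_x\oplus\mathbb R$;
- $W=S^{k-1}\cup e^{k+p-1}$ the Thom space of $\eta$, i.e. the union of the $S_x$ with all the points $(0,-1)$ identified to the base point $*$;
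- $QW:=\Omega^\infty\Sigma^\infty W$;
- $X_x\cong X:=SO/SO_{k-1}$ the space of orthonormal $(r+1)$-frames in $\eta_x\oplus\mathbb R\oplus\mathbb R^r$, where $r\to\infty$.

The frames whose last $r$ vectors are standard form a copy of $S_x$ in $X_x$. Embed $S_x$ in $W\times X_x$ diagonally. Consider the pair of spaces of sections of the bundle of pairs $(W\times X_x,S_x)$ over $S^p$, based at the section $(0,1)$. Let $\Pi_j$ be its $j$-th relative homotopy group. Evaluation at $x_0$ gives an exact sequence
$$\pi_{p+j}(W\times X,S^{k-1})\to\Pi_j\to\pi_j(W\times X,S^{k-1}).\tag{1}$$

**Theorem 4.** *There is an exact sequence of groups*
$$\Pi_{q+1}\to\pi_m(QW,W)\to G_\omega\to\Pi_q\to\pi_{m-1}(QW,W).$$
*More precisely, the outer arrows are induced by a map $\delta$ of relative loop spaces, defined in §2.2 by a Pontryagin–Thom collapse, and $G_\omega$ is the set of components of the homotopy fibre of $\delta$. In particular, $G_\omega$ is finitely generated.*

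For $\omega=0$ there is a more geometric answer.

**Definition 5.** Let $L:=E^m(D^{p+1}\times S^q\sqcup S^n)$, an abelian group under componentwise connected sum. For $(a,g)\in L$ let $\lambda(a,g)\in\pi_q(S^{k-1})$ be the class of $a|_{0\times S^q}$ in $S^m-g(S^n)$. Let $K$ be the group of links $S^q\sqcup S^n\to S^m$ with unknotted components and $\lambda=0$. Then (see §2.3)
$$\ker\lambda=E^m(D^{p+1}\times S^q)\oplus K\oplus E^m(S^n).$$
We represent elements of $L$ by disjoint embeddings $a:D^{p+1}\times\mathbb R^q\to\mathbb R^m$ and $g:S^n\to\mathbb R^m$, where $a(x,y)=(x,0,y)$ for large $|y|$. Put $\partial a:=a|_{S^p\times\mathbb R^q}$. Define a homomorphism
$$\tau:L\to G_0\quad\text{by}\quad\tau(a,g):=\partial a\,\#\,g.$$

**Theorem 6.** *The map $\tau:\ker\lambda\to G_0$ is an isomorphism. In particular, for $m\ge2p+q+3$*
$$E^m(S^p\times S^q)\cong E^m(D^{p+1}\times S^q)\oplus K\oplus E^m(S^{p+q}).$$

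**Remark 7.** (a) The last formula is [Sk15, Conjecture 1.3], whose cases $p=0$ and $p\ge q$ were known. The map $\tau$ is the candidate proposed in [Sk15, Remark 1.9.b]; cf. [Sk24] for $p=0$. Our inverse to it refines the standard surgery used in [CRS12, Sk11].

(b) Theorem 2 is proved using *webs*, which come from [Sk06, CRS12]. There they are obtained by general position, whence the restriction $m\ge2p+q+3$. The new point is that a web exists and is unique under our weaker assumptions (Lemma 15). The class $\omega$ measures the twisting of the torus around its web.

(c) The proof of Theorem 4 uses the framed surgery method of [Le65, Ha66]; cf. [Br68, Wa70]. The complement of a knotted torus has a varying homotopy type. The method applies because the complement of a torus together with its web is always $W$.

(d) Theorem 4 is a reduction to homotopy theory in the same sense as Haefliger's theorems on knots and links. We do not compute the homotopy groups involved in general.

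### 1.2. The action of autodiffeomorphisms

**Definition 8.** An autodiffeomorphism of $T^{p,q}$ is *compactly supported* if its support lies in $S^p\times\mathbb R^q$. It is *linear* if on $S^p\times\mathbb R^q$ it has the form
$$\psi(x,y)=(\varepsilon x,\alpha(x)y),$$
where $\varepsilon\in O_{p+1}$ is the identity or a reflection, and $\alpha:S^p\to O_q$. For $\varepsilon=1$ we write $\psi=\psi_\alpha$. The subgroups $O_{q-1}\subset O_q$ and $O_{l-1}\subset O_l$ are those fixing the last basis vector.

**Theorem 9.** *(a) For $p<q$ every autodiffeomorphism of $T^{p,q}$ is isotopic to a composition of a compactly supported one and a linear one. For $p\le q-2$ one can take $\alpha$ with values in $O_{q-1}$.*

*(b) A compactly supported autodiffeomorphism $\chi$ acts on $G_\omega$ by the translation $f\chi=f+e_\omega\chi$.*

*(c) Let $\psi$ be linear. For a unique $\omega'\in\pi_p(V)$ there is $\gamma:\mathbb R^{p+1}\to O_l$ such that*
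$$\det\gamma=\det\varepsilon\quad\text{and}\quad\gamma(x)\omega(\varepsilon x)\alpha(x)=\omega'(x)\ \text{ on }S^p.$$
*Put $H(x,z):=(\varepsilon x,\gamma(\varepsilon x)z)$. The action of $\psi$ on $E^m(T^{p,q})$ is induced by the bijections*
$$G_\omega\to G_{\omega'},\qquad f\mapsto Hf\psi .$$

*(d) If $\alpha$ has values in $O_{q-1}$, then $\gamma$ can be deformed into $O_{l-1}$, and this bijection is a group isomorphism. It is the map of the homotopy fibres of Theorem 4 induced by $\psi$ and by the bundle isomorphism $\gamma:\eta_\omega\to\eta_{\omega'}$. In particular, it is given on $\pi_m(QW,W)$ by the map of Thom spaces, and on $\Pi_q$ by $u\mapsto\gamma\circ u\circ\psi$.*

For $\psi=\mathrm{id}$, part (d) describes the action of $\pi_{p+1}(V)$. Next we express the action on $G_0$ in the coordinates of Theorem 6.

**Definition 10.** Suppose that $\gamma:\mathbb R^{p+1}\to SO_l$ equals 1 near the ray $\mathbb R_+x_0$, and that $\gamma|_{S^p}=\beta\oplus\alpha^{-1}$ for some $\beta:S^p\to SO_{k-1}$ and $\alpha:S^p\to SO_q$. Define
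$$\Phi_\gamma:G_0\to G_0\quad\text{by}\quad\Phi_\gamma f:=H_\gamma f\psi_\alpha.$$
We regard the component $a$ of $(a,g)\in L$ also as a $q$-knot with $p+1$ normal vector fields. Denote by

- $a^+$ the parallel copy of $a$ obtained by pushing the framed knot $a|_{x_0\times\mathbb R^q}$ out of the image of $a$;
- $\Lambda(a,g)\in\pi_q(S^{k-1}\vee S^{k+p-1})$ the class of $a^+$ in the complement of $a\sqcup g$, the two spheres being the meridians of $g$ and of $a$;
- $s_\gamma(a)$ the embedding of $S^n=\partial(D^{p+1}\times RD^q)$, for large $R$, given by
$$s_\gamma(a)(x,y):=\begin{cases}a(x,\alpha(x)y)&|x|=1,\\ (x,\gamma(x)^{-1}(0,y))&|y|=R;\end{cases}$$
- $J\beta$ the composition $S^{k+p-1}\to S^p_+\wedge S^{k-1}\to S^{k-1}$ of the Pontryagin–Thom collapse and the map given by $\beta$;
- $\zeta(c)$, for $c\in\pi_q(S^{k-1})$, the unique element of $\ker\tau$ with $\lambda=c$.

The sphere $s_\gamma(a)$ is an embedded version of the boundary of a Milnor plumbing. By Lemma 18, $\zeta(c)$ is the Zeeman link: $g$ is standard, and $a$ is the standard $D^p\times S^q\subset S^n$, pushed off and thickened along the normal field $c$.

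**Theorem 11.** *(a) Let $\chi$ be compactly supported. The three coordinates of $e_0\chi$ are:*

- *the knot $e_0\chi|_{x_0\times\mathbb R^q}$, framed by the image of $T_{x_0}S^p$ and the radial direction of $\mathbb R^{p+1}$;*
- *zero;*
- *the standard $S^n=\partial(D^{p+1}\times RD^q)$, reparametrized by $\chi\cup\mathrm{id}$.*

*(b) We have $\Phi_\gamma\tau(a,g)=\tau\bigl(a^+,\,s_\gamma(a)\#g\bigr)$.*

*(c) If $\gamma$ has values in $SO_{l-1}$, then $\Phi_\gamma$ is the following automorphism of $\ker\lambda$:*
$$(a,g)\ \mapsto\ \bigl(a^+,\,s_\gamma(a)\#g\bigr)-\zeta\bigl((\mathrm{id}\vee J\beta)\circ\Lambda(a,g)\bigr).$$

A reflection of either factor of $T^{p,q}$ acts on the closure of $\partial a\#g$ by precomposing both $a$ and $g$ with reflections.

### 1.3. Applications

In many dimensions Theorems 6 and 11 give the whole answer in terms of knots and links.

**Corollary 12.** *Let $p\le q-2$. Then $\Phi_\gamma=:\Phi_\beta$ depends only on the class of $\beta$, and this defines an action of $\pi_p(SO_{k-1})$ on $G_0$ by automorphisms.*

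*Suppose also that $\pi_{p-1}(SO_{k-1})\to\pi_{p-1}(SO)$ is injective. This holds if $m\ge2p+q+2$, or $p\in\{1,3\}$, or $k=3$ and $p\ne2$. Then $(f,\alpha)\mapsto\widehat f\psi_\alpha$ gives a bijection*
$$\frac{\bigl(E^m(D^{p+1}\times S^q)\oplus K\oplus E^m(S^n)\bigr)\times\pi_p(SO)}{(\Phi_\beta f,\alpha)\sim(f,\beta+\alpha)}\ \longrightarrow\ E^m(T^{p,q}).$$
*In particular, for $k=3$ and $3\le p\le q-2$ there are no identifications.*

An embedding of $T^{p,q}$ is *unlinked* if its restriction to $x\times S^q$ is null-homotopic outside the image of $x'\times S^q$ for $x\ne x'$. The *twist* of $T^{1,q}$ is $\psi_\alpha$ for a generator $\alpha$ of $\pi_1(SO_q)$.

**Corollary 13.** *(a) We have $E^{10}(T^{1,5})\cong\mathbb Z_4$, and the twist acts as multiplication by $-1$.*

*(b) Let $p<q$ be even and $m=2p+q+1$. Then $\pi_p(V)\cong\mathbb Z$, and $G_\omega$ is finite for every $\omega\ne0$.*

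*(c) There is an unlinked $f\in E^{11}(T^{1,7})$ such that, for the twist $\psi$, we have $f\psi\ne f\#u$ for every knot $u\in E^{11}(S^8)$.*

**Remark 14.** (a) Corollary 13.c shows that [Sk14, Theorem 14.b] fails without its dimension restriction.

(b) For $(m,p,q)=(7,1,3)$ we have $E^7(D^2\times S^3)\cong\mathbb Z^2$. By Theorem 11.c a generator of $\pi_2(V)$ acts on this group by $(i,j)\mapsto(i,j\pm2i)$. This agrees with [CS16, Theorem 1.1].

(c) For $p=q$ we treat neither codimension 3 nor the autodiffeomorphisms that mix the two factors.

## 2. Proofs

### 2.1. Proof of Theorem 2

*Proof of Theorem 2.a.* The sum is associative and has unit $e_\omega$. It is commutative because supports can be moved around one another in the last two coordinates.

Move the support of $f$ into the half-space where the last coordinate is positive. Rotate this half-space in $\mathbb R^m\times[0,\infty)$ about its boundary through the angle $\pi$. We obtain a compactly supported concordance between $e_\omega$ and the sum of $f$ with its mirror image. In codimension at least 3, concordance relative to the boundary implies isotopy relative to the boundary [Hu70]. So $G_\omega$ is a group.

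Since $\pi_{p+1}(S^{l-1})=0$, we have:

$(*)$ any $\gamma:\mathbb R^{p+1}\to O_l$ with $\gamma(S^p)\subset O_{l-1}$ is homotopic relative to $S^p$ to a map into $O_{l-1}$.

This applies when $\gamma\omega=\omega$. After the homotopy, $H_\gamma$ commutes with translations in the last coordinate, and so is additive. ∎

Let $*\in S^q$ be the south pole. A *web* for $f:T^{p,q}\to S^m$ is an embedding $D^{p+1}\to S^m$ that extends $f|_{S^p\times*}$, has interior disjoint from $\operatorname{im}f$, and has inward normal nowhere tangent to $\operatorname{im}f$. The closures of all long tori have a common *standard* web. It is the disc $\{z=0,\ |x|\le1/\sqrt2\}$ in the lower hemisphere $D^m_-$.

**Lemma 15.** *Every embedding $T^{p,q}\to S^m$ has a web, and any two of its webs are isotopic through webs.*

*Proof.* The exterior $C$ of the embedding is simply connected. By Alexander duality its reduced homology lies in degrees $k-1$, $k+p-1$ and $k+q-1$. The lowest group is generated by a normal sphere. So the inclusion of each normal sphere in $C$ is $(k+p-2)$-connected, and hence $(p+1)$-connected. By obstruction theory,

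(i) every map $S^p\to C$ is homotopic to a unit normal field over $S^p\times*$;

(ii) every homotopy in $C$ between two such fields can be deformed, relative to its ends, to a homotopy of fields.

Up to isotopy, a web is a field together with an embedded disc in $C$ bounded by it. Existence follows from (i), applied to a constant map, and from general position.

Take two webs. Their discs, together with an arc joining the centres, form a homotopy in $C$ between their fields. Deform it by (ii) to a homotopy $v_t$ of fields. This deformation shows that the $(p+1)$-sphere formed by $v_t$ and the two discs is null-homotopic. So $v_t$ extends to a homotopy between the discs. Since $m\ge2(p+1)+2$, a generic such homotopy is an isotopy. ∎

*Proof of Theorem 2.b.* We show that every embedding is isotopic to a closure, and that

$(**)$ $\widehat f_0$ and $\widehat f_1$ are isotopic if and only if, for some $\gamma$, the long tori $H_\gamma f_0$ and $f_1$ have the same type and are isotopic.

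This suffices. Indeed, any $\gamma$ is joined to 1 by a path $\gamma_t$, so $\gamma\omega$ is homotopic to $\omega$. If $\gamma\omega=\omega$, then the loop $\gamma_t\omega$ can be deformed into $\Omega^pV$, because $V$ is simply connected. Thus $H_\gamma$ acts as an element of $\pi_{p+1}(V)$.

*Every embedding $g$ is isotopic to a closure.* Take a web and make it standard by an ambient isotopy. Project the derivative of $g$ along $S^q$, at the points of $S^p\times*$, to the normal space $\mathbb R^l$ of the web. The result is a family of monomorphisms. Orthonormalization turns it into a map $\omega:S^p\to V$. By uniqueness of tubular neighborhoods, an isotopy fixing the web makes $g=i_\omega$ near $S^p\times*$. The rest of the torus misses a neighborhood $U$ of the web.

Take an $O_{p+1}\times O_l$-equivariant isotopy $h_s$ of $S^m$ such that

- $h_s$ preserves the hypersurface $|x|=1/\sqrt2$;
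- $h_s(D^m_-)\supset D^m_-$ for all $s$, and $h_1(U)\supset D^m_-$.

Such an isotopy is obtained from an expansion of the two-dimensional orbit space away from the image of the web. By equivariance $h_si_\omega=i_\omega h'_s$ for an isotopy $h'_s$ of $T^{p,q}$ independent of $\omega$. Then $h_1g(h'_1)^{-1}$ is a closure.

*The 'if' part of $(**)$.* The closures of $H_{\gamma_t}f_0$ form an isotopy.

*The 'only if' part of $(**)$.* Carry the standard web along an isotopy $g_t$ from $\widehat f_0$ to $\widehat f_1$. At the end return it to the standard web by Lemma 15. We obtain a loop in the space of embeddings $D^{p+1}\to S^m$. This space is homotopy equivalent to $SO_{m+1}/SO_l$, so it is simply connected. By isotopy extension we may therefore assume that the standard web is a web for every $g_t$.

Apply the preceding construction with the parameter $t$. For $t=0,1$ it changes $f_t$ only by an isotopy of long tori. We obtain a path of long tori $f_t$ of types $\omega_t$. Write $\omega_t=\gamma_t\omega_0$ with $\gamma_0=1$. Then $H_{\gamma_1}H_{\gamma_t}^{-1}f_t$ is an isotopy from $H_{\gamma_1}f_0$ to $f_1$. ∎

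### 2.2. Proof of Theorem 4

*Notation.* Put
$$B:=2D^{p+1}\times D^{l-1}\times I,\qquad P:=S^p\times D^{q-1}\times I,\qquad e:=e_\omega|_P:P\to B.$$
We regard long tori as neat embeddings $P\to B$ equal to $e$ near $\partial P$. The *top* and *bottom* faces are those where the last coordinate is 1 and 0. The normal bundle of $e$ is the pull-back of $\eta\oplus\mathbb R$, where $\mathbb R$ is the radial direction of $\mathbb R^{p+1}$. Let $C$ be the exterior of $e$. Let $B',P',C'$ be the top faces of $B,P,C$.

Define $\rho_0:C\to W$ as follows. Put $\rho_0(x,z):=*$ for $|x|\le1/2$. Otherwise let $\rho_0(x,z)$ be the direction of the vector $(z_\eta,\theta(|x|))$. Here $z_\eta$ is the projection of $z$ to $\eta_{x/|x|}$, and $\theta$ is an increasing function such that $\theta(s)=s-1$ for $s\ge3/4$ and $\theta(s)\to-\infty$ as $s\to1/2$.

On normal spheres $\rho_0$ is the quotient map $S_x\to W$. The preimage of the zero section of $\eta$ is transversal and equals
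$$F:=C\cap\{(sx,\omega(x)y):\ x\in S^p,\ s\ge1\}.$$
The projection $F\to S^p$ is a homotopy equivalence, and $C-F$ is contractible (shrink the coordinate $x$). So $\rho_0$ is a homology equivalence of simply connected spaces, and hence a homotopy equivalence.

Let $A\subset C\cap\partial B$ be the union of $F\cap\partial B$ and of the parts of $C$ lying in the top and lateral faces. Then $A$ deformation retracts to $C'$, and $\rho_0|_A$ is a homotopy equivalence. In the bottom face fix a small $(m-1)$-disc $\Delta$ that lies near $x=0$ and meets $A$ in one point.

*Definition of $\delta$.* Let $\phi$ be a field of orthonormal $r$-frames in $\eta\oplus\mathbb R\oplus\mathbb R^r$ over $P$, standard over $\partial P$. Let $\nu$ be its orthogonal complement. For $r\to\infty$, such a field is the same up to homotopy as a rank $k$ bundle $\nu$ over $P$ with a stable framing of its disc bundle $D(\nu)$, both standard over $\partial P$. Put
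$$Y_\phi:=(C\cap\partial B)\cup S(\nu)\subset B\times\mathbb R^r\quad\text{and}\quad Y^\circ_\phi:=Y_\phi-\operatorname{Int}\Delta.$$
Then $Y_\phi$ is a closed $(m-1)$-submanifold. It is framed by $\phi$ and by its normal vector in $D(\nu)$ or in $B$.

Let $\mathcal R$ be the space of pairs $(\phi,\rho)$, where $\rho:Y^\circ_\phi\to W$ equals $\rho_0$ on $A$. The Pontryagin–Thom collapse for $Y^\circ_\phi$, followed by $\rho$, is a stable null-homotopy of $\rho|_{\partial\Delta}:S^{m-2}\to W$. This sphere and this null-homotopy define
$$\delta:\mathcal R\to\Omega^{m-1}(QW,W).$$

We use the next two lemmas in two cases:

- $(\bar B,\bar P,\bar\Delta)=(B,P,\Delta)$ and $h=e|_{\partial P}$;
- $(\bar B,\bar P,\bar\Delta)=(B,P,\Delta)\times I$ and $h=f_0\cup(e|_{\partial P}\times\mathrm{id}_I)\cup f_1$ for long tori $f_0,f_1$.

In both cases $h:\partial\bar P\to\partial\bar B$ is an embedding, and $B'\subset\partial\bar B$ (at level 0 in the second case). Let $\nu$ be a rank $k$ bundle over $\bar P$ extending the normal bundle of $h$. Let $Y$ be the union of $S(\nu)$ and the exterior of $h$. Put $Y^\circ:=Y-\operatorname{Int}\bar\Delta$. Let $\pi:Y\to\bar P/\partial\bar P$ be the bundle projection on $S(\nu)$ and constant elsewhere.

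**Lemma 16.** *The map $\pi$ induces an isomorphism $H_*(Y^\circ,C')\cong H_*(\bar P,\partial\bar P)$.*

*Proof.* Put $D:=(\partial\bar B-\operatorname{Int}\bar\Delta)\cup D(\nu)$. The inclusion $P'\to\bar P$ is a homotopy equivalence. So by excision $(B',C')\to(D,Y^\circ)$ is a homology equivalence. Hence so is $(Y^\circ,C')\to(D,B')$. Both $B'$ and $\partial\bar B-\operatorname{Int}\bar\Delta$ are discs, so $H_*(D,B')\cong H_*(\bar P,\partial\bar P)$. ∎

*Proof that $\mathcal R$ is the relative $q$-fold loop space of the pair in Definition 3.* Add to $(\phi,\rho)$ a unit section $v$ of $\nu$ that equals $(0,1)$ on the bottom and lateral faces of $P$. This is a contractible choice. Consider the map
$$(\phi,\rho,v)\mapsto u:=\bigl(\rho\circ v,\ (v,\phi)\bigr).$$
Here $u$ is a section over $P$ of the bundle with fibres $W\times X_x$. It takes values in $S_x$ on the top face, and equals the base section on the other faces. So $u$ is a relative $q$-fold loop.

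This map is a fibration. Its fibre is the space of extensions of a given map $A\cup v(P)\to W$ to $Y^\circ_\phi$. Since $A\cap v(P)=v(\partial P)$ and $v$ is a section, Lemma 16 gives $H_*(Y^\circ_\phi,A\cup v(P))=0$. Since $W$ is simply connected, the fibre is weakly contractible. ∎

A *filling* of $Y^\circ$ is a compact stably framed manifold $Z$ with $\partial Z=Y^\circ\cup\partial_2Z$, together with a map $\rho:Z\to W$ such that $\rho|_A=\rho_0$ and $\rho(\partial_2Z)=*$. The framing must extend the given one on $Y^\circ$. A *bordism* between fillings $Z_0,Z_1$ of $Y^\circ_{\phi_0},Y^\circ_{\phi_1}$ consists of a homotopy $\phi_t$ and a filling of $Z_0\cup\bigcup_tY^\circ_{\phi_t}\cup Z_1$. The map on this filling must extend the given maps and equal $\rho_0$ on $A\times I$.

Restriction to $\partial\Delta$ is a fibration $\mathcal R\to\Omega^{m-2}W$. So the homotopy fibre of $\delta$ is equivalent to the space of the following triples:

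- a field $\phi$;
- a map $\rho:Y_\phi\to W$ with $\rho|_A=\rho_0$ and $\rho(\Delta)=*$;
- a null-homotopy of the stable map $S^{m-1}\to W$ defined by $(Y_\phi,\rho)$.

By the Pontryagin–Thom theorem, *the components of the homotopy fibre are the bordism classes of fillings*.

**Lemma 17.** *Suppose that the stable framing of $\partial\bar B$ is extended over $D(\nu)$. Then any filling of $Y^\circ$ is bordant relative to $Y^\circ$ to a filling $Z$ for which there is a diffeomorphism $Z\cup D(\nu)\to\bar B$ identical on the disc $\partial\bar B-\operatorname{Int}\bar\Delta$. This diffeomorphism preserves the stable framing up to homotopy relative to that disc.*

*Proof.* Extend $\rho|_{Y^\circ}$ to $Y$ by $\rho(\bar\Delta)=*$. Let $M_\rho$ be the mapping cylinder of $\rho:Y\to W$. First we show that $(M_\rho,Y)$ is a Poincaré pair of dimension $d:=\dim\bar B$.

Since $\rho|_{C'}$ is a homotopy equivalence, Lemma 16 gives
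$$\widetilde H^*(Y^\circ)=\rho^*\widetilde H^*(W)\oplus\pi^*\widetilde H^*(\bar P/\partial\bar P).$$
Both summands are free of rank 2. The cup product pairing of $Y$ is unimodular on their sum. It vanishes on the second summand, because $\bar P/\partial\bar P$ is a suspension. Hence it pairs the two summands perfectly.

Since $\dim W\le d-2$, the class $[Y]$ is the boundary of a unique class in $H_d(M_\rho,Y)$. Also
$$H_{j+1}(M_\rho,Y)\cong\ker\bigl(H_j(Y)\to H_j(W)\bigr)\cong H_j(Y,C').$$
So the perfect pairing says that the cap product $H^i(M_\rho)\to H_{d-i}(M_\rho,Y)$ is an isomorphism for $i>0$. For $i=0$ this is clear. As $M_\rho$ is simply connected, the pair is a Poincaré pair.

Extend the identity of $\partial\bar\Delta$ to a map $\partial_2Z\to\bar\Delta$. With $\rho$ and the framing, this gives a degree one normal map of triads
$$(Z;Y^\circ,\partial_2Z)\to(M_\rho;Y^\circ,\bar\Delta),$$
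identical on $Y^\circ$. Here $d\ge6$, and both $\bar\Delta$ and $M_\rho$ are simply connected. By the $\pi$–$\pi$ theorem [Wa70, Theorem 3.3], this map is normally bordant relative to $Y^\circ$ to a homotopy equivalence of triads. So we may assume that $C'\to Z$ is a homotopy equivalence and that $\partial_2Z$ is contractible.

The manifold $M:=Z\cup D(\nu)$ is simply connected, because $k\ge3$. Both $(B',C')\to(M,Z)$ and $C'\to Z$ are homology equivalences, so $M$ is contractible. Its boundary $(\partial\bar B-\operatorname{Int}\bar\Delta)\cup\partial_2Z$ is simply connected. A contractible compact manifold of dimension at least 6 with simply connected boundary is a disc [Sm62].

By the disc theorem there is a diffeomorphism $M\to\bar B$ identical on $\partial\bar B-\operatorname{Int}\bar\Delta$. The assertion on framings holds because $M$ deformation retracts to this disc. ∎

*Proof of Theorem 4.* Let $f$ be a long torus with exterior $C_f$. The space $C_f$ is simply connected, and $(B',C')\to(B,C_f)$ is a homology equivalence. So $A\cup\Delta\to C_f$ is a homotopy equivalence. Hence $\rho_0|_{A\cup\Delta}$ extends to $C_f$, uniquely up to homotopy.

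For large $r$ there is an isotopy from $f$ to $e$ in $B\times\mathbb R^r$, unique up to deformation. It takes the last $r$ coordinate vectors along $f$ to a field $\phi$. It makes $C_f$ a filling of $Y_\phi^\circ$ with $\partial_2C_f=\Delta$. This defines a map from $G_\omega$ to the set of bordism classes of fillings.

This map is surjective by the first case of Lemma 17: the zero section of $\nu$ is a long torus giving the prescribed class. Suppose that the fillings of $f_0$ and $f_1$ are bordant. By the second case of Lemma 17, the zero section is a concordance between $f_0$ and $f_1$ relative to $\partial P$. So the map is injective by [Hu70].

The exact sequence is now the end of the homotopy sequence of $\delta$. To check additivity, juxtapose along the second last coordinate, placing two narrow copies of $B$ of full height side by side in $B$. Since $\phi$, $v$ and $\rho$ are standard on the lateral faces, this operation is defined on $\mathcal R$ and on fillings. (The two copies of $\Delta$ are joined along an arc on which $\rho$ is constant.) It gives the sums in $G_\omega$ and in $\Pi_j$, and it adds framed bordism classes. So all the arrows are homomorphisms.

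Finite generation follows from (1) and Serre's finiteness theorem. ∎

### 2.3. Proof of Theorem 6

First we justify two assertions of Definition 5. Closed and long links give the same set $L$, because the space of $(n+1)$-discs in $S^m$, which is equivalent to $SO_{m+1}/SO_{k-1}$, is simply connected.

The restriction $L\to E^m(D^{p+1}\times S^q)\oplus E^m(S^n)$ has a section given by split links. Its kernel is the group of links $S^q\sqcup S^n\to S^m$ with unknotted components. Indeed, isotopic links that are standard on $S^q$ are isotopic relative to $S^q$ [Ha66', proof of Theorem 7.1; Sk11, §3]. This gives the decomposition of $\ker\lambda$.

Let $\widetilde G$ be the set of isotopy classes of pairs $(f,v)$. Here $f$ is a long torus of type 0, and $v$ is a unit field normal to $f$ over $x_0\times\mathbb R^q$, equal to $(x_0,0)$ outside a compact set. Lift $\tau$ to $\widetilde\tau:L\to\widetilde G$ by making the connected sum away from $x_0\times\mathbb R^q$ and taking for $v$ the outward normal of $a$.

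For $(f,v)\in\widetilde G$ define a link $\Sigma(f,v):=(f_v,g_f)\in L$ as follows.

- The knot $f_v$ is the push-off of $f|_{x_0\times\mathbb R^q}$ along $v$. It is framed by $df(T_{x_0}S^p)$ and $v$.
- The sphere $g_f$ is the union of $f|_{S^p\times RD^q}$ and the standard *cap* $D^{p+1}\times0\times RS^{q-1}$, for large $R$.

**Lemma 18.** *(a) The maps $\widetilde\tau$ and $\Sigma$ are mutually inverse.*

*(b) For fixed $f$, the map $v\mapsto\lambda\Sigma(f,v)$ is a bijection from the set of homotopy classes of fields to $\pi_q(S^{k-1})$.*

*Proof of (a).* Let $(f,v)=\widetilde\tau(a,g)$. Then $f_v=a^+$, and $g_f$ is the connected sum of $g$ with the boundary of the ball $a(D^{p+1}\times RD^q)$. This ball misses $a^+$ and $g$. Hence $\Sigma\widetilde\tau(a,g)=(a^+,g)=(a,g)$.

It remains to show that $\widetilde\tau$ is surjective. Take $(f,v)$, a large $R$, and a small half-ball neighborhood $U$ of $x_0$ in $D^{p+1}$. Put
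$$E:=(U\times\mathbb R^q)\cup\bigl(D^{p+1}\times\{|y|\ge R\}\bigr).$$
Extend $f$ to an embedding $\bar f$ of $(S^p\times\mathbb R^q)\cup E$. On $U\times\mathbb R^q$ the extension goes in the direction $-v$, and for $|y|\ge R$ it is standard.

The closure $O$ of $D^{p+1}\times\mathbb R^q-E$ is a half-ball resting on $S^p\times\mathbb R^q$. Take a slightly larger half-ball $O'$. Put $g:=\bar f|_{\partial O}$. Let $a$ be the restriction of $\bar f$ to the closure of $D^{p+1}\times\mathbb R^q-O'$, identified with $D^{p+1}\times\mathbb R^q$ by flattening the dent. Then $a$ and $g$ are disjoint, and $\bar f(O'-O)$ is a band joining them. The connected sum along this band is $f$. So $(f,v)=\widetilde\tau(a,g)$. ∎

*Proof of (b).* The inclusion of each normal sphere of $g_f$ in $S^m-\operatorname{im}g_f$ is a homotopy equivalence. So pushing off gives a bijection between two sets of homotopy classes relative to the boundary: that of the fields over $x_0\times RD^q$, and that of the maps $RD^q\to S^m-\operatorname{im}g_f$. Adding the fixed disc $f_v(\{|y|\ge R\})\cup\infty$ identifies the second set with $\pi_q(S^{k-1})$. The resulting class is $\lambda\Sigma(f,v)$. ∎

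*Proof of Theorem 6.* A field $v$ can be carried along any isotopy of $f$. So by Lemma 18 the homomorphism
$$(\tau,\lambda):L\to G_0\oplus\pi_q(S^{k-1})$$
is bijective. This proves the first assertion.

The space $V$ is $(k-2)$-connected. For $m\ge2p+q+3$ we have $k-2\ge p+1$, so $E^m(T^{p,q})=G_0$ by Theorem 2. The group operation of [Sk15] is the parametric connected sum. It takes $\partial a\#g$ and $\partial a'\#g'$ to $\partial(a+a')\#g\#g'$, so it agrees with ours. ∎

### 2.4. Proof of Theorems 9 and 11

*Proof of Theorem 9.* (a) This is well known; cf. [Le69, Sa69]. After composing with a reflection of $S^p$ if necessary, the restriction to $S^p\times*$ is homotopic to the inclusion. It is then isotopic to the inclusion. For $q\ge p+2$ this holds by general position. For $q=p+1\ge3$ it holds because homotopic embeddings of $S^p$ in a simply connected $(2p+1)$-manifold are isotopic [Ha61].

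By uniqueness of tubular neighborhoods we may now assume that the autodiffeomorphism equals some $\psi_\alpha$ near $S^p\times D^q_-$. For $(p,q)=(1,2)$ the mapping class group is generated by reflections and the twist [Hat81]. For $p\le q-2$ the map $\alpha$ can be deformed into $O_{q-1}$, because $\pi_p(S^{q-1})=0$.

(b) As in [Sk14, Lemma 6], we separate the supports. Conjugating $\chi$ by translations in the last coordinate is an isotopy. After a long translation, $f\chi$ is the juxtaposition of $f$ and $e_\omega\chi$.

(c) The map $\gamma$ exists by the covering homotopy property. The class $\omega'$ is unique because any two maps $\mathbb R^{p+1}\to O_l$ with the same determinant are homotopic. We have $He_\omega\psi=e_{\omega'}$, and $\widehat f\psi$ is the closure of $f\psi$. The map $H$ is the composition of a rotation lying in $O_{p+1}\times O_l$ and some $H_{\gamma'}$. So by $(**)$ the closures of $f\psi$ and $Hf\psi$ are isotopic.

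(d) We have $\gamma(S^p)\subset O_{l-1}$, so $(*)$ applies. Then $H$ and $\psi$ commute with translations in the last coordinate. This gives additivity.

Make $\gamma$ constant near 0, and constant along rays for $|x|\ge1/2$. Then $H$ preserves $B$ and its faces. It takes $e(P)$, $C$, $F$ and $A$ to the corresponding sets for $\omega'$. It intertwines the two maps $\rho_0$ with the map of Thom spaces given by $\gamma$. So $H$ and $\psi$ transport the fields $\phi$ and $v$, the maps $\rho$, and the fillings. The filling of $f$ goes to the filling of $Hf\psi$, which proves the remaining assertions. ∎

*Proof of Theorem 11.* (a) Take the radial field for $v$. The sphere $g_{e_0\chi}$ bounds the ball $D^{p+1}\times0\times RD^q$, which misses $(e_0\chi)_v$. So $\Sigma(e_0\chi,v)$ is the split link with the stated components. Now apply Lemma 18.a.

(b) Let $(f,v)=\widetilde\tau(a,g)$. Put $f':=H_\gamma f\psi_\alpha$, and let $v'$ be the normal field given by $dH_\gamma(v)$. Then
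$$\Sigma(f',v')=(H_\gamma f_v,\ H_\gamma f\psi_\alpha\cup\text{cap}).$$
Join $\gamma$ to 1 relative to a neighborhood of the ray $\mathbb R_+x_0$. This gives an isotopy of long links from $\Sigma(f',v')$ to
$$(f_v,\ f\psi_\alpha\cup H_\gamma^{-1}(\text{cap}))=(a^+,\,s_\gamma(a)\#g).$$
Apply Lemma 18.a again.

(c) By (b) it suffices to show that $\lambda\Sigma(f',v')=(\mathrm{id}\vee J\beta)\circ\Lambda(a,g)$.

We have $W=S^p_+\wedge S^{k-1}\simeq S^{k-1}\vee S^{k+p-1}$. The first summand $\iota_1$ is a fibre, and the second summand $\iota_2$ is the Pontryagin–Thom collapse. In the complement of $e_0$ they are the meridians of $S^p\times\mathbb R^q$ and of $D^{p+1}\times\mathbb R^q$. The projection $\operatorname{pr}:W\to S^{k-1}$ takes $\iota_1$ to the identity and $\iota_2$ to zero.

The self-map $\widehat\beta$ of $W$ induced by $\beta$ is the identity on homology, and $\operatorname{pr}\widehat\beta\iota_2=J\beta$. Since $k\ge3$, Whitehead products of $\iota_1$ with $\iota_2$ do not occur in $\pi_{k+p-1}(W)$. Hence
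$$\widehat\beta\iota_1=\iota_1\quad\text{and}\quad\widehat\beta\iota_2=\iota_2+\iota_1\circ J\beta.\tag{2}$$

For any $(f,v)$ consider the complement of $f$ in the open box $\{|x|<R,\ |z|<R\}$. Identify it up to homotopy with $W$ by means of a slice on which the last coordinate is close to $R$. Close up $f_v$ inside the box by moving its ends in the direction $x_0$. We obtain a class $\Lambda(f,v)\in\pi_q(W)$. It has three properties.

First, $\Lambda\widetilde\tau(a,g)=\Lambda(a,g)$, because the meridians of $g$ and of $a$ become $\iota_1$ and $\iota_2$.

Second, $\lambda\Sigma(f,v)=\operatorname{pr}\Lambda(f,v)$. Indeed, in $S^m-\operatorname{im}g_f$ the sphere $\iota_1$ is a meridian, while $\iota_2$ can be moved past the cap and contracted.

Third,
$$\Lambda(f',v')=\widehat\beta\,\Lambda(f,v).\tag{3}$$
Indeed, $H_\gamma$ preserves the box and the slice, and it induces $\widehat\beta$ on the complement of $e_0$ in the slice.

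These properties and (2) give the required formula. ∎

### 2.5. Proof of Corollaries 12 and 13

*Proof of Corollary 12.* The maps $\gamma$ of Definition 10, up to homotopy, form the group $\pi_{p+1}(SO_l,SO_{k-1}\times SO_q)$. Since $SO_l/SO_q$ is $(q-1)$-connected, $\gamma\mapsto\beta$ is an isomorphism of this group onto $\pi_p(SO_{k-1})$. Since $SO_{l-1}/SO_{q-1}$ is $(q-2)$-connected, each $\beta$ comes from a map $\gamma$ into $SO_{l-1}$. So $\Phi_\beta$ is an automorphism.

The classes of $\alpha$ and $\beta$ agree in $\pi_p(SO_q)=\pi_p(SO)$, because $\beta\oplus\alpha^{-1}$ is null-homotopic. Hence the closure of $\Phi_\beta f$ is isotopic to $\widehat f\psi_\alpha$, and the map of the corollary is well defined.

The bundles $\eta_\omega$ are stably trivial, so by the injectivity assumption they are trivial. The Grassmannian $V/SO_q$ has $\pi_p=\pi_{p-1}(SO_{k-1})$. So $\pi_p(SO_q)\to\pi_p(V)$ is surjective. By Theorem 2 the map of the corollary is surjective.

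Suppose that $\widehat f\psi_\alpha$ and $\widehat{f'}\psi_{\alpha'}$ are isotopic. By $(**)$ we have $f'=H_\gamma f\psi_\alpha\psi_{\alpha'}^{-1}$ in $G_0$ for some $\gamma$. Comparing types, we get $\gamma|_{S^p}=\beta\oplus\alpha'\alpha^{-1}$ for some $\beta$. Thus $f'=\Phi_\beta f$ and $\alpha=\beta+\alpha'$. ∎

*Proof of Corollary 13.a.* The group $E^{10}(T^{1,5})$ has order 4 [Sk15, §1]. By Theorem 6 it contains $E^{10}(D^2\times S^5)\cong\pi_5(V_{5,2})\cong\mathbb Z_4$ [Sk15, §1; Pa56].

Let $\eta_j\in\pi_{j+1}(S^j)$ be the Hopf class. Either projection $V_{5,2}\to S^4$ gives an exact sequence
$$0\to\pi_5(S^3)\to\pi_5(V_{5,2})\to\pi_5(S^4)\to0,$$
whose outer groups are $\mathbb Z_2$. So a generator $a$ has $\Lambda=\iota_2\circ\eta_4$. For the twist $J\beta=\eta_3$. The framed knot of $\zeta(\eta_3\eta_4)$ is the element of order 2. By Theorem 11.c the twist takes $a$ to $a-2a=-a$. ∎

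*Proof of Corollary 13.b.* Here $k-1=p$. The group $\pi_p(V_{p+q,q})\cong\mathbb Z$ has a generator for which $\eta=TS^p$. So for $\omega\ne0$ the Euler number of $\eta$ is nonzero. Then $H^*(W;\mathbb Q)=\mathbb Q[U]/(U^3)$, where $U$ is the Thom class. Hence $\pi_j(W)$ is finite for $j\ne p,3p-1$.

The number $m-1$ is even and exceeds $p$, and $m>\dim W$. So $\pi_m(QW,W)$ is finite. Consider the exact sequence
$$\pi_j(W)\to\pi_j(W\times X,S^p)\to\pi_j(SO/SO_{p+1}).$$
Its outer groups are finite for even $j>p$, and in particular for $j=q$ and $j=n$. By (1) the group $\Pi_q$ is finite. Now apply Theorem 4. ∎

*Proof of Corollary 13.c.* Here $W\simeq S^2\vee S^3$. Let $\beta$ be a generator of $\pi_1(SO_2)$, and put $\Phi:=\Phi_\beta$. By Corollary 12, $E^{11}(T^{1,7})$ is the set of orbits of $\Phi^2$ on $G_0$, and the twist acts as $\Phi$.

With degrees lowered by one, $\pi_*(W)\otimes\mathbb Q$ is the free graded Lie algebra on $\iota_1$ of degree 1 and $\iota_2$ of degree 2. Put
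$$b_0:=\iota_1,\qquad b_{j+1}:=[\iota_2,b_j],\qquad b:=[b_1,b_1]-2[b_0,b_2]\in\pi_7(W)\otimes\mathbb Q.$$
The Jacobi identity gives $[\iota_2,b]+2[\iota_1,b_3]=0$.

We use the following consequence of [Ha66', Theorem 1.3]. Suppose that $c\in\pi_7(W)$ and $c'\in\pi_8(W)$ vanish under the projections to both spheres, and that $[c,\iota_2]+[c',\iota_1]=0$. Then there is a link $S^7\sqcup S^8\to S^{11}$ with unknotted components and $\Lambda=\pm c$. Hence there is $\kappa\in K$ such that $\Lambda(\kappa)$ is a nonzero multiple of $b$.

Let $f$ be the closure of $\tau\kappa$. It is standard outside a disc, so it is unlinked.

Rationally $J\beta=\pm\frac12[\iota_1,\iota_1]$ and $[[\iota_1,\iota_1],\iota_1]=0$. So by (2) the map $\widehat\beta$ fixes $b_0$ and $b_1$, and
$$\widehat\beta^{\,j}b=b\mp j\,[b_0,[[b_0,b_0],b_1]].$$
The last bracket is nonzero. Indeed, in the tensor algebra it equals
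$$2(b_0^3b_1+b_0^2b_1b_0-b_0b_1b_0^2-b_1b_0^3),$$
and $b_0,b_1$ generate a free subalgebra.

Since $\pi_7(S^2)$ is finite, (3) shows that $\Lambda\Phi=\widehat\beta\Lambda$ rationally on $G_0=\ker\lambda$. Adding a knot does not change $\Lambda$. So $\Phi\kappa\ne\Phi^{2j}(\kappa+u)$ for every $j\in\mathbb Z$ and every knot $u$. This means that $f\psi\ne f\#u$. ∎
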